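\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\del}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\supp}{supp}

\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title[Dynkin diagrams and independent flats]{Dynkin diagrams and independent flats in real-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 52C35}
\keywords{matroids, independent flats, Sylvester--Gallai theorem}

\begin{abstract}
We prove that every simple real-representable matroid has a basis, and a tree on that basis, such that every element is up to sign a non-negative combination of the basis with connected support. This strengthens classical theorems of Hansen, of Bonnice and Edelstein, and of Shannon. It implies that a real-representable matroid of rank $r$ and girth at least $g$ has an independent flat of rank $r-\lfloor r/(g-1)\rfloor$, which is best possible for all $r$ and all $g \geq 3$.
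\end{abstract}

\maketitle

\section{Introduction}

This paper shows that every simple real-representable matroid has a basis that behaves like the set of simple roots of a root system. We use such a basis to find, for every rank and girth, the size of the largest independent flat that these matroids are guaranteed to contain.

Our starting point is the extremal theory of matroids without large independent flats. Nelson and Norin \cite{nnorin} proved that, among simple matroids of a given rank with no independent flat of rank $t+1$, a direct sum of $t$ binary projective geometries has the fewest elements. They proposed that for triangle-free matroids with no independent flat of rank $2t+1$, the same role is played by a direct sum of $t$ binary affine geometries. Nelson and Nomoto \cite{nn} confirmed this for binary matroids when $t=2$.

Over the real numbers, excluding an independent flat bounds the rank itself. This comes from the following generalisation of the Sylvester--Gallai theorem, which was conjectured by Motzkin \cite{motzkin} and proved by Hansen. Bonnice and Edelstein deduced the second theorem from it.

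\begin{theorem}[\cite{hansen}]\label{hansen}
Every simple real-representable matroid $M$ of rank at least $2$ has a hyperplane $F$ such that $M|F$ has a coloop.
\end{theorem}

\begin{theorem}[\cite{be}]\label{be}
A simple real-representable matroid with no independent flat of rank $t+1$ has rank at most $2t$.
\end{theorem}

Theorem \ref{be} is tight for a direct sum of $t$ triangles, that is, of $t$ binary projective lines. In view of \cite{nn,nnorin}, one should ask what happens when triangles, or all short circuits, are forbidden. If the girth is at least $g$, then contracting $g-3$ elements and applying Theorem \ref{be} gives an independent flat of rank at least $(r+g-3)/2$, where $r$ is the rank. We know of no better bound in the literature. We will see that the correct proportion of the rank is $1-1/(g-1)$, and that this follows from a structural property of all real-representable matroids.

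We follow Oxley \cite{oxley}, except that our matroids come with a representation. A \emph{real matroid} is a pair $M=(E,V)$, where $V$ is a real vector space and $E$ is a finite spanning set of non-zero vectors, no two of which are parallel. In particular, real matroids are simple. We write $\spn{X}$ for the span of $X$. For $X \subseteq E$, the \emph{rank} of $X$ is $\dim \spn{X}$, and $\cl(X)=E \cap \spn{X}$. A \emph{flat} is a set $F$ with $\cl(F)=F$, and $M|F$ is the real matroid $(F,\spn{F})$. A \emph{hyperplane} is a flat of rank $\dim V-1$. Sets are \emph{skew} if the sum of their spans is direct.

The \emph{girth} of $M$ is the size of a smallest circuit, and is infinite if there is no circuit. We call $M$ \emph{triangle-free} if its girth is at least $4$, and \emph{$I_n$-free} if it has no independent flat of rank $n$.

Given a basis $B \subseteq E$, the \emph{support} $\supp(v)$ of a vector $v \in V$ is the set of elements of $B$ at which $v$ has a non-zero coordinate. We call $B$ a \emph{Dynkin basis} if there is a tree $T$ with vertex set $B$, its \emph{diagram}, such that
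\begin{enumerate}[(D1)]
\item the support of every element of $E$ induces a connected subgraph of $T$, and
\item after replacing some elements of $E$ by their negatives, every element of $E$ is a non-negative combination of $B$.
\end{enumerate}
If $E$ is the set of positive roots of an irreducible reduced root system, then the simple roots have these properties, with $T$ the tree underlying the Dynkin diagram. For the cycle matroid of a connected graph, represented by a signed incidence matrix, the edge set of a depth-first search tree is another example. Our main result is that no symmetry or special structure is needed.

\begin{theorem}\label{main}
Every element of a real matroid belongs to a Dynkin basis.
\end{theorem}

The existence of a basis satisfying (D2) is equivalent to the existence of a simplicial cell in every real projective arrangement of hyperplanes with no common point, which is a theorem of Shannon \cite{shannon}. The new content is (D1), which turns questions about flats into questions about trees. It has the following consequences.

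\begin{theorem}\label{flats}
Let $M$ be a real matroid of rank $r \geq 1$.
\begin{enumerate}[(i)]
\item If $M$ has a circuit, then it has a circuit $C$ and a hyperplane $F$ such that all but two elements of $C$ are coloops of $M|F$.
\item Some basis of $M$ is the union of two independent flats.
\item For every integer $s \geq 1$, there is a flat $F$ of rank at least $r-\lfloor r/(s+1) \rfloor$ such that every component of $M|F$ has rank at most $s$.
\item For some $k \geq 0$, the matroid $M$ has both $k$ skew circuits and an independent flat of rank $r-k$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem \ref{hansen}, and each of the other parts contains Theorem \ref{be}. Part (iii) is tight for all $r$ and $s$, as is shown by the cycle matroid of $K_{r+1}$. When $r \geq 2$ and $s=\lfloor r/2 \rfloor$, it gives a hyperplane whose components all have rank at most $r/2$. Part (iv) answers the extremal question above.

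\begin{theorem}\label{girth}
Let $g \geq 3$. Every real matroid of rank $r$ and girth at least $g$ has an independent flat of rank $r-\lfloor r/(g-1) \rfloor$. This is best possible for all $r$ and $g$.
\end{theorem}

For triangle-free matroids, binary affine geometries appear just as they do in \cite{nn}. Recall that $\AG(2,2)$ is the four-element circuit.

\begin{corollary}\label{trianglefree}
Let $t \geq 1$. An $I_{2t+1}$-free and triangle-free real matroid has rank at most $3t$. If equality holds, then it has a spanning restriction isomorphic to the direct sum of $t$ copies of $\AG(2,2)$.
\end{corollary}

The proof of Theorem \ref{main} has two steps. The hyperplanes of $M$ cut $V$ into chambers, and we fix one of them. We first show that if $M$ is connected, then the span of some hyperplane meets this closed chamber only in the origin. We then take an extremal hyperplane with this property, and show that the chamber and all elements outside the hyperplane project, up to sign, into a single chamber of each of its components. This allows an induction. The idea of carrying a chamber through an induction on the rank comes from Hansen's proof of Theorem \ref{hansen}. The extremal choice is a constrained form of the nearest-point arguments of Motzkin \cite{motzkin} and Shannon \cite{shannon}.

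\begin{remark}
The ordering of the field is essential. The matroid $\AG(2,3)$ is complex-representable and has no two-point line, so none of its bases satisfies (D1); see \cite{dsw,gk} for versions of Theorems \ref{hansen} and \ref{be} over the complex numbers. Binary affine geometries are triangle-free and $I_3$-free in every rank. We also prove nothing about orientable matroids in general, for which the analogue of Theorem \ref{hansen} is conjectured in \cite[Section 6.5]{om}.

We do not classify the tight examples in Theorem \ref{girth}. They need not be direct sums of circuits; for $g=3$, the cycle matroid of every complete graph is tight.
\end{remark}

\section{Preliminaries}

\subsection*{Connectivity} A non-empty real matroid is \emph{connected} if its ground set has no partition into two non-empty skew sets. The ground set of any real matroid is partitioned into its \emph{components}, which are skew connected flats. We use the standard fact that any two elements of a connected matroid lie in a common cocircuit \cite[Chapter 4]{oxley}, in the following form.

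\begin{lemma}\label{twovectors}
Let $M=(E,V)$ be a connected real matroid, and let $u,w \in V$ be non-zero. Then $M$ has a hyperplane $H$ with $u,w \notin \spn{H}$.
\end{lemma}

\begin{proof}
Add two new elements to $M$, represented by $u$ and $w$. The resulting matroid need not be simple, but it is connected, since each new element lies in a circuit that meets $E$. Hence it has a cocircuit containing both new elements. The complement of this cocircuit is the required hyperplane.
\end{proof}

\subsection*{Chambers} Let $M=(E,V)$ have positive rank. A vector $z \in V$ is \emph{generic} for $M$ if $z \notin \spn{F}$ for every hyperplane $F$. Given such a vector, let $\phi_F$ denote the linear functional on $V$ with kernel $\spn{F}$ for which $\phi_F(z)=1$. The \emph{chamber} of $z$ in $M$ is the closed convex cone
\[
K=\{v \in V \mid \phi_F(v) \geq 0 \text{ for every hyperplane } F \text{ of } M\}.
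\]
A hyperplane $F$ is \emph{remote} if $K \cap \spn{F}=\{0\}$. Equivalently, $\phi_F(v)>0$ for every non-zero $v \in K$.

\subsection*{Projections} Suppose that $M$ has rank $r \geq 2$. Let $F$ be a hyperplane, let $e \in E \del F$, and let $F_1,\dots,F_m$ be the components of $M|F$. Then
\[
V=\spn{e} \oplus \spn{F_1} \oplus \dots \oplus \spn{F_m}.
\]
We call the resulting maps $\pi_i \colon V \to \spn{F_i}$ the \emph{projections determined by $(F,e)$}. If $H$ is a hyperplane of $M|F_i$, then $H \cup (F \del F_i)$ is a flat of $M$ of rank $r-2$. So
\[
G(i,H)=\cl(H \cup (F \del F_i) \cup \{e\})
\]
is a hyperplane of $M$, and its span is $\pi_i^{-1}(\spn{H})$.

\begin{lemma}\label{projection}
Let $z$ be generic for $M$, with chamber $K$. In the notation above, $\pi_i(z)$ is generic for $M|F_i$. If $K_i$ is its chamber in $M|F_i$ and $v \in V$, then $\pi_i(v) \in K_i$ if and only if $\phi_{G(i,H)}(v) \geq 0$ for every hyperplane $H$ of $M|F_i$. In particular, $\pi_i(K) \subseteq K_i$.
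\end{lemma}

\begin{proof}
Let $H$ be a hyperplane of $M|F_i$, and let $G=G(i,H)$. The functional $\phi_G$ vanishes on the kernel of $\pi_i$, so $\phi_G(v)=\phi_G(\pi_i(v))$ for all $v \in V$. Its restriction to $\spn{F_i}$ therefore has kernel $\spn{H}$ and takes the value $1$ at $\pi_i(z)$. Hence $\pi_i(z)$ is generic, and these restrictions are precisely the functionals that define $K_i$.
\end{proof}

\subsection*{Subtrees} A \emph{subtree} of a tree $T$ is a non-empty set of vertices that induces a connected subgraph. The next lemma is well known.

\begin{lemma}\label{subtrees}
Let $\cS$ be a family of subtrees of a finite tree $T$.
\begin{enumerate}[(a)]
\item If $\cS \neq \varnothing$, then there exist $S \in \cS$ and $p \in S$ such that every member of $\cS$ that meets $S$ contains $p$.
\item For some $k \geq 0$, there are $k$ pairwise disjoint members of $\cS$, and a set of $k$ vertices that meets every member of $\cS$.
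\end{enumerate}
\end{lemma}

\begin{proof}
Choose a root for $T$, and define the \emph{top} of a subtree to be its vertex nearest to the root. Take $S \in \cS$ whose top $p$ is as far from the root as possible. A subtree that meets $S$ and avoids $p$ consists of proper descendants of $p$, so it is not in $\cS$. This proves (a).

Part (b) is trivial if $\cS=\varnothing$. Otherwise, apply induction to the members of $\cS$ that avoid $p$. They are all disjoint from $S$, so we may add $S$ to the disjoint members and $p$ to the set of vertices.
\end{proof}

\section{The existence of remote hyperplanes}

A free matroid of rank at least $2$ has no remote hyperplane, because its chambers are orthants. The goal of this section is to show that a connected matroid always has one. The key observation is that, of three hyperplanes through a common flat of rank $r-2$, one can meet the chamber only in the span of that flat.

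\begin{lemma}\label{remote}
Let $M=(E,V)$ be a connected real matroid of rank $r \geq 2$, and let $z$ be generic for $M$, with chamber $K$. Then $M$ has a remote hyperplane.
\end{lemma}

\begin{proof}
Choose a hyperplane $F$ for which $K \cap \spn{F}$ is minimal under inclusion, and suppose for a contradiction that this set contains a non-zero vector $v$.

\begin{claim}\label{pencil}
There is a flat $L \subseteq F$ of rank $r-2$ such that $v \notin \spn{L}$ and $L$ is contained in three distinct hyperplanes of $M$.
\end{claim}

\begin{subproof}
Fix $e \in E \del F$. Let $F_1,\dots,F_m$ be the components of $M|F$, and let $\pi_1,\dots,\pi_m$ be the projections determined by $(F,e)$. Since $v$ is a non-zero vector of $\spn{F}$, we may assume that $\pi_1(v) \neq 0$.

As $M$ is connected, the sets $F_1$ and $E \del F_1$ are not skew, so some $x \in E \del F_1$ has $\pi_1(x) \neq 0$. Note that $x \notin F$, because $\pi_1$ vanishes on $F \del F_1$. By Lemma \ref{twovectors}, there is a hyperplane $H$ of $M|F_1$ whose span contains neither $\pi_1(v)$ nor $\pi_1(x)$.

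Let $L=H \cup (F \del F_1)$. Then $\spn{L \cup \{e\}}=\pi_1^{-1}(\spn{H})$ contains neither $v$ nor $x$. Since $e,x \notin F$, the three hyperplanes $F$, $\cl(L \cup \{e\})$ and $\cl(L \cup \{x\})$ are distinct.
\end{subproof}

The functionals that vanish on $L$ and take the value $1$ at $z$ form a real affine line. The hyperplanes in \ref{pencil} give three distinct points of this line, one of which lies between the other two. So we can label these hyperplanes $G_0,G_1,G_2$ in such a way that
\[
\phi_{G_0}=(1-\theta)\phi_{G_1}+\theta\phi_{G_2}
\]
for some $0<\theta<1$. Both $\phi_{G_1}$ and $\phi_{G_2}$ are non-negative on $K$. Hence both vanish on $K \cap \spn{G_0}$, and so
\[
K \cap \spn{G_0} \subseteq K \cap \spn{G_1} \cap \spn{G_2}=K \cap \spn{L} \subseteq K \cap \spn{F}.
\]
The last inclusion is strict, since $v \notin \spn{L}$. This contradicts the choice of $F$.
\end{proof}

\section{The projections onto an extremal hyperplane}

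Lemma \ref{projection} says that the chamber of $z$ projects into one chamber of each component of a hyperplane $F$. In this section we choose a remote hyperplane $F$ so that, up to sign, the elements outside $F$ project into those same chambers. The induction will then be able to treat these elements exactly as it treats the vectors of the chamber.

\begin{lemma}\label{extremal}
Let $M=(E,V)$ be a real matroid of rank $r \geq 2$, let $z$ be generic for $M$, and let $e \in E$. Suppose that $F$ minimises $|\phi_F(e)|$ among the remote hyperplanes that do not contain $e$. Let $F_1,\dots,F_m$ be the components of $M|F$, let $\pi_1,\dots,\pi_m$ be the projections determined by $(F,e)$, and let $K_i$ be the chamber of $\pi_i(z)$ in $M|F_i$.

If $x \in E \del F$, and $v \in \{x,-x\}$ satisfies $\phi_F(v)>0$, then $\pi_i(v) \in K_i$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $\pi_i(v) \notin K_i$. By Lemma \ref{projection}, there is a hyperplane $H$ of $M|F_i$ such that $G=G(i,H)$ satisfies $\phi_G(v)<0$. Since $\phi_F(v)>0$, there exists $0<\theta<1$ for which the functional
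\[
\phi=(1-\theta)\phi_F+\theta\phi_G
\]
vanishes at $v$, and hence at $x$.

The flat $L=H \cup (F \del F_i)$ has rank $r-2$ and is contained in both $F$ and $G$. As $x \notin F$, the set $F'=\cl(L \cup \{x\})$ is a hyperplane. Now $\phi$ vanishes on $F'$ and $\phi(z)=1$, so $\phi=\phi_{F'}$.

If $u$ is a non-zero vector in the chamber of $z$, then $\phi_F(u)>0$ and $\phi_G(u) \geq 0$, so $\phi_{F'}(u)>0$. Thus $F'$ is remote. Moreover $e \in G$, which gives $\phi_{F'}(e)=(1-\theta)\phi_F(e)$. Therefore $0<|\phi_{F'}(e)|<|\phi_F(e)|$, contradicting the choice of $F$.
\end{proof}

\section{Main Theorem}

\subsection{Dynkin bases}

We now put the last two sections together. Given a basis, say that a vector $v$ \emph{conforms} to $z$ if each non-zero coordinate of $v$ has the same sign as the corresponding coordinate of $z$. The statement that we prove by induction is the following.

\begin{lemma}\label{induction}
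Let $M=(E,V)$ be a connected real matroid, and let $z$ be generic for $M$, with chamber $K$. Then there exist a basis $B$, a tree $T$ with vertex set $B$, and an element $e \in B$ such that
\begin{enumerate}[(a)]
\item for each $x \in E$, the set $\supp(x)$ is a subtree of $T$, and one of $x$ and $-x$ conforms to $z$, and
\item for each non-zero $v \in K$, the set $\supp(v)$ is a subtree of $T$ containing $e$, and $v$ conforms to $z$.
\end{enumerate}
Moreover, if $E \cap K \neq \varnothing$, then $e$ can be taken to be any given element of $E \cap K$.
\end{lemma}

\begin{proof}
We use induction on the rank $r$ of $M$. If $r=1$, then $E$ has a single element and $K$ is the ray through $z$, so the result is clear. Assume that $r \geq 2$.

By Lemma \ref{remote}, there is a remote hyperplane. Let $e$ be an element outside it; any element of $E \cap K$ will do, since a remote hyperplane is disjoint from $K$. Choose $F$, and define $F_i$, $\pi_i$ and $K_i$ for $1 \leq i \leq m$, as in Lemma \ref{extremal}.

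Each $M|F_i$ is connected and has rank less than $r$, and $\pi_i(z)$ is generic for it by Lemma \ref{projection}. Let $B_i$, $T_i$ and $e_i$ be given by the inductive hypothesis for $M|F_i$ and $\pi_i(z)$. Let
\[
B=\{e\} \cup B_1 \cup \dots \cup B_m,
\]
and let $T$ be the tree obtained from $T_1,\dots,T_m$ by adding the vertex $e$ and the edges $ee_1,\dots,ee_m$. Then $B$ is a basis of $M$. The coordinate of a vector $v$ at $e$ is $\phi_F(v)/\phi_F(e)$, and its coordinates on $B_i$ are those of $\pi_i(v)$.

\begin{claim}\label{glue}
If $\phi_F(v)>0$ and $\pi_i(v) \in K_i$ for every $i$, then $\supp(v)$ is a subtree of $T$ containing $e$, and $v$ conforms to $z$.
\end{claim}

\begin{subproof}
Since $\phi_F(v)>0$ and $\phi_F(z)=1$, the coordinates of $v$ and $z$ at $e$ are non-zero and have the same sign. By (b) for $M|F_i$, each set $\supp(v) \cap B_i$ is either empty or a subtree of $T_i$ containing $e_i$, and $\pi_i(v)$ conforms to $\pi_i(z)$. The claim follows, as $e$ is adjacent to every $e_i$.
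\end{subproof}

Let $v \in K$ be non-zero. Then $\phi_F(v)>0$ because $F$ is remote, and $\pi_i(v) \in K_i$ for every $i$ by Lemma \ref{projection}. So \ref{glue} gives (b).

Now let $x \in E$. If $x \in F_i$ for some $i$, then (a) holds for $x$ by the inductive hypothesis. Otherwise $x \notin F$. By Lemma \ref{extremal}, one of $x$ and $-x$ then satisfies the hypotheses of \ref{glue}, and again (a) holds.
\end{proof}

This gives Theorem \ref{main}, which we restate.

\begin{theorem}\label{mainrestated}
Every element of a real matroid belongs to a Dynkin basis.
\end{theorem}

\begin{proof}
Let $M=(E,V)$ be a real matroid and let $e \in E$. Suppose first that $M$ is connected. The generic vectors form the complement of finitely many proper subspaces, so they are dense in $V$. Choose a generic $z$ so close to $e$ that $z$ and $e$ are on the same side of $\spn{F}$ for every hyperplane $F$ with $e \notin F$. Then $e$ lies in the chamber of $z$.

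Lemma \ref{induction} gives a basis $B$ containing $e$ and a tree $T$ satisfying (D1). For (D2), replace each element of $E$ that does not conform to $z$ by its negative. After this change, $z$ has positive coordinates in the re-signed basis and every element conforms to $z$, so every element has non-negative coordinates.

In general, take a Dynkin basis of each component of $M$, one of them containing $e$. Their union is a basis of $M$, and any tree on this union that contains all of their diagrams is a diagram for it.
\end{proof}

\subsection{Independent flats}

It remains to read off the consequences. Note that if $B$ is a basis and $X \subseteq B$, then $\cl(X)$ consists of the elements whose supports are contained in $X$. Also, for each $x \in E \del B$, the set $\{x\} \cup \supp(x)$ is a circuit whose span is $\spn{\supp(x)}$.

\begin{proof}[Proof of Theorem \ref{flats}]
Write $M=(E,V)$. By Theorem \ref{mainrestated}, there is a Dynkin basis $B$, with diagram $T$. Let $\cS=\{\supp(x) \mid x \in E \del B\}$. This is a family of subtrees of $T$.

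For (i), note that $\cS \neq \varnothing$. By Lemma \ref{subtrees}(a), there exist $x \in E \del B$ and $p \in \supp(x)$ such that every member of $\cS$ that meets $\supp(x)$ contains $p$. Let $C=\{x\} \cup \supp(x)$ and $F=\cl(B \del \{p\})$, and let $a \in C \del \{x,p\}$. If $y \in F \del B$, then $p \notin \supp(y)$, and so $a \notin \supp(y)$. Hence $F \del \{a\} \subseteq \spn{B \del \{p,a\}}$, which shows that $a$ is a coloop of $M|F$.

For (ii), let $X$ be either class of a proper $2$-colouring of $T$. Every subtree contained in $X$ is a single vertex. Since no two elements of $E$ are parallel, it follows that $\cl(X)=X$.

For (iii), apply Lemma \ref{subtrees}(b) to the family of all subtrees with exactly $s+1$ vertices. At most $\lfloor r/(s+1) \rfloor$ of these can be pairwise disjoint, so some set $P \subseteq B$ of at most this size meets them all. Let $X_1,\dots,X_n$ be the vertex sets of the components of $T-P$. Each has at most $s$ vertices. By (D1), the flat $F=\cl(B \del P)$ is the union of the skew flats $\cl(X_1),\dots,\cl(X_n)$. Every component of $M|F$ is therefore contained in one of these flats, and has rank at most $s$.

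For (iv), apply Lemma \ref{subtrees}(b) to $\cS$. We obtain elements $x_1,\dots,x_k \in E \del B$ with pairwise disjoint supports, and a $k$-element set $P \subseteq B$ that meets every member of $\cS$. The circuits $\{x_j\} \cup \supp(x_j)$ are skew. No element of $E \del B$ has its support in $B \del P$, so $B \del P$ is an independent flat of rank $r-k$.
\end{proof}

In the last two proofs we use the fact that every subset of an independent flat is again an independent flat.

\begin{proof}[Proof of Theorem \ref{girth}]
We may assume that $r \geq 1$. Take $k$ as in Theorem \ref{flats}(iv). Each of the $k$ skew circuits has rank at least $g-1$, so $k \leq \lfloor r/(g-1) \rfloor$. This proves the bound.

Now let $q=\lfloor r/(g-1) \rfloor$, and consider the direct sum of $q$ circuits of size $g$ and $r-q(g-1)$ coloops. It is real-representable, and has rank $r$ and girth at least $g$. An independent flat contains at most $g-2$ elements of each circuit, so its rank is at most $r-q$.
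\end{proof}

\begin{proof}[Proof of Corollary \ref{trianglefree}]
Let $M$ be an $I_{2t+1}$-free and triangle-free real matroid of rank $r \geq 1$, and take $k$ as in Theorem \ref{flats}(iv). Then $r-k \leq 2t$. Each of the $k$ skew circuits has rank at least $3$, so $3k \leq r$. Together these inequalities give $r \leq 3t$.

If $r=3t$, then they force $k=t$, and each of the $t$ skew circuits has rank exactly $3$. The union of these circuits spans $M$, and the restriction of $M$ to it is the direct sum of $t$ copies of $\AG(2,2)$.
\end{proof}

\end{document}
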